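\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\HR}{\mathscr{H}}
\newcommand{\QR}{\mathscr{Q}}
\newcommand{\Fock}{\mathscr{F}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ve}{\varepsilon}
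\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\gc}{\gamma_{\mathrm c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Ground states in the Furry picture]{Ground states of no-pair
Hamiltonians in QED in the Furry picture up to critical Coulomb coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study no-pair Hamiltonians of atoms and molecules whose electronic
subspace is defined by a Dirac operator containing both the quantized
vector potential and an electrostatic potential. In the Furry picture we
prove that exponentially localized ground states exist for $N<Z+1$
electrons and all Coulomb coupling constants up to and including the
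critical value $1$. The fine-structure constant and the ultra-violet
cutoff are arbitrary, and there is no infra-red regularization. The level
separating electronic from positronic states may be any number in $(-1,1)$
outside a set of Hausdorff dimension zero. In the free picture no level is
excluded, so that the theorem contains the one of K\"onenberg and Matte on
the no-pair hydrogen atom at critical coupling. Since the Dirac operator
need not have a spectral gap, the usual pull-through argument is replaced
by a variational one.
\end{abstract}
\maketitle

\section{INTRODUCTION}

\noindent
In non-relativistic quantum electrodynamics (QED) the existence of atoms
and molecules is well understood. Ground states were constructed at small
coupling in \cite{BFS1,BFS2} and, under a binding condition, at arbitrary
coupling in \cite{GLL}. For smooth ultra-violet cutoffs Lieb and Loss
\cite{LL2} verified that condition in Zhislin's range $N<Z+1$, where $N$ is
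the number of electrons and $Z$ the total nuclear charge.

A relativistic description of the electrons requires a decision as to which
spinors represent electrons. In a \emph{no-pair} model \cite{Sucher} every
electron is confined to the range of a projection
\begin{equation}\label{proj}
\id_{[\lambda,\infty)}\big(\alpha\cdot(p+A)+\alpha_0+U\big),
\qquad\lambda\in(-1,1).
\end{equation}
The choice $U=0$ is called the free picture. In the \emph{Furry picture}
$U$ is the potential of the nuclei, and in the intermediate pictures a
screening potential is added to it. Only in the Furry picture does a single
electron without radiation field have the energy levels of the
Dirac--Coulomb operator. The pictures also differ in the nuclear charges
they can accommodate. In terms of the coupling constant $\gamma=e^2Z$ of a
point nucleus, the free picture ends at
$$
\gc:=2/(2/\pi+\pi/2)\approx0.906
$$
\cite{EPS}, that is, at $Z\approx124$. The Furry picture extends to
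$\gamma=1$, or $Z\approx137$, beyond which the Dirac--Coulomb operator has
no distinguished self-adjoint realization.

With a quantized vector potential in \eqref{proj}, the free picture was
introduced by Lieb and Loss \cite{LL1}. For one electron and $\gamma<\gc$,
exponential localization was proved in \cite{MS1} and the existence of
ground states in \cite{KMS}. K\"onenberg and Matte \cite{KM} extended both
results to $\gamma=\gc$; their paper is the closest predecessor of the
present one. Higher order estimates for molecules are found in
\cite{Matte}. For the Furry and intermediate pictures, Matte and Stockmeyer
\cite{MS2} obtained bound states of $N\le Z$ electrons in \emph{classical}
magnetic fields, for $\gamma<1$ and for $\lambda$ in the resolvent set of
the Dirac operator. We know of no result on ground states in which
\eqref{proj} contains both the Coulomb potential and the quantized field.

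There is a reason for this. A sufficiently strong magnetic field drives the
lowest eigenvalue of the Dirac--Coulomb operator through the whole interval
$(-1,1)$ \cite{DEL}, and a quantized field takes arbitrarily large values.
One must therefore expect \eqref{proj} to jump as a function of the field
configuration. The field energy then acts with Dirichlet conditions on
surfaces about which nothing is known, and the commutators of \eqref{proj}
with annihilation operators are not available. The infra-red bounds of
\cite{KMS,KM} depend on these commutators.

We prove that ground states exist nevertheless. Our result covers the free,
intermediate, and Furry pictures, up to and including their critical
couplings, for several nuclei, all $N<Z+1$, and all values of $e$ and of
the (sharp) ultra-violet cutoff. If $U\ne0$, we have to exclude a set of
levels $\lambda$ of Hausdorff dimension zero. We do not know whether this
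set is empty. If $U=0$, nothing is excluded, and the no-pair ground state
theorem of \cite{KM} is the special case of one electron and one nucleus.
The semi-relativistic Pauli--Fierz operator, which is also treated in
\cite{KM}, is not considered here.

The proof has three ingredients. First, the ground state energy is monotone
in $\lambda$, hence H\"older continuous at all levels outside a very small
set. At such a level the variational principle extends, with a controlled
error, to vectors that violate the constraint slightly
(Section~\ref{sec-stab}). Second, the soft photons can be exchanged while
the field acting on the electrons is kept fixed, up to a gauge
transformation, to any prescribed order. The difference is made up by
photons of slightly higher frequency. This yields a soft photon bound
(Section~\ref{sec-gs}). Third, the photon clouds of two clusters of
electrons are separated by angular momentum instead of position, which
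commutes with the field energy (Sections~\ref{sec-loc} and~\ref{sec-bind}).

Several ideas are borrowed. The comparison operator in the localization
proof comes from \cite{BFS1,Gr,KM}, the use of gauge invariance in the
infra-red from \cite{BFS2,GLL}, and the two-cluster trial states from
\cite{LL2}. Exploiting monotonicity in a parameter is reminiscent of
\cite{Struwe}, and passing from photon number bounds to limits of density
matrices goes back to \cite{GJ}. At critical coupling we rely on
inequalities of Frank \cite{Frank} and of Morozov and M\"uller \cite{MM}.
Estimates on functions of Dirac operators, in the spirit of
\cite{MS1,MS2,KM}, are collected in Appendix~\ref{app}.

Our main results are Theorem~\ref{thm-loc} (exponential localization) and
Theorem~\ref{thm-main} (existence of ground states).

\section{NOTATION}

\noindent
Let $\hh:=L^2(\RR^3,\CC^3)$ and $\omega(k):=|k|$. We call $f\in\hh$
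\emph{real} if $f(-k)=\overline{f(k)}$. For $e\in\RR$ and $\Lambda>0$ the
physical coupling function is the triple $G_x\in\hh^3$ with components
$$
G_{x,\mu}(k):=-e\,\frac{\id_{\{|k|\le\Lambda\}}}{2\pi|k|^{1/2}}\,
e^{-ik\cdot x}\Big(e_\mu-\frac{k_\mu k}{|k|^2}\Big),\qquad\mu=1,2,3,
$$
where the $e_\mu$ are the standard unit vectors. Thus $G_{x+y}=\tau_yG_x$
with $\tau_y:=e^{-ik\cdot y}$. The longitudinal modes contained in $\hh$
are not coupled to the electrons. They affect neither the ground state
energy nor the existence and multiplicity of ground states.

In the proofs the one-photon space $\kk$ may also be $\hh\oplus\hh$ or a
subspace of it that is invariant under $\omega$ and the conjugation. On the
bosonic Fock space $\Fock(\kk)$ we use the standard operators $a(f)$,
$a(k)$, $\Gamma(\cdot)$, $d\Gamma(\cdot)$, and we put
$\vp(f):=a(f)+a(f)^*$ and $\Hf:=d\Gamma(\omega)$. Field operators of real
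functions commute. With $\|u\|_1:=\|(\Hf+1)^{1/2}u\|$ and
$|f|_\omega:=\|\omega^{-1/2}f\|$ we have
$$
\|\vp(f)u\|\le C|f|_\omega\|u\|_1,\qquad
\supp f\subset\{\omega\le\Lambda+1\}.
$$
A \emph{coupling function} is a measurable family of real triples
$G'_x\in\kk^3$ supported in $\{\omega\le\Lambda+1\}$ with
$\sup_x|G'_x|_\omega<\infty$.

The Hilbert space for $N$ electrons, before antisymmetrization, is
$\HR=\HR_0:=L^2(\RR^3,\CC^4)^{\otimes N}\otimes\Fock(\kk)$, and $\HR_1$ is
the subspace where $\|\cdot\|_1$ is finite. We write $\|\cdot\|_{1\to0}$
for the norm of operators from $\HR_1$ to $\HR_0$, and $\|B\|_{0,1}$ for
the larger of the norms of $B$ on $\HR_0$ and on $\HR_1$. An index $j$
refers to the $j$-th electron. Moreover, $X=(x_1,\dots,x_N)$, $p=-i\nabla$,
$\la t\ra=(1+t^2)^{1/2}$, and $D_0=\alpha\cdot p+\alpha_0$ is the free Dirac
operator. Forms are antilinear in the first entry, and $h(u):=h(u,u)$.
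Constants may depend on $e,\Lambda,N,\lambda$, the potentials, and bounds
on $\sup_x|G'_x|_\omega$.

\section{THE NO-PAIR MODELS}

\begin{hypothesis}\label{hyp}
There are finitely many distinct points $R_m\in\RR^3$ and bounded real
functions $V_0,U_0$ such that
$$
V(x)=-\sum_m\frac{\gamma_m}{|x-R_m|}+V_0(x),\qquad
U(x)=-\sum_m\frac{\nu_m}{|x-R_m|}+U_0(x).
$$
For each $m$, either $\nu_m=\gamma_m\in[0,1]$, or $\nu_m=0$ and
$\gamma_m\in[0,\gc]$. At infinity $V$ tends to zero. Outside some ball $U$
is continuously differentiable with $|U|+|x||\nabla U|\le C/|x|$.
\end{hypothesis}

This hypothesis is assumed throughout. Here $V$ is the potential acting on
the electrons, while $U$ enters \eqref{proj}. The terms $V_0$ and $U_0$
allow for screening and for extended nuclei of any charge.

For $\nu\in[0,1]$ let $D_\nu$ be the distinguished self-adjoint realization
of $D_0-\nu/|x|$. Its domain is the closure of
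$C_0^\infty(\RR^3\setminus\{0\},\CC^4)$ in the graph norm, enlarged by at
most finitely many cut-off solutions behaving like $|x|^{\sqrt{1-\nu^2}-1}$;
see \cite{MM}. It contains $H^1$ and is invariant under multiplication by
bounded Lipschitz functions. We use the following known inequalities, in
which $\Lambda_\pm:=\id_{\RR_\pm}(\alpha\cdot p)$.

\begin{proposition}[\cite{Frank,MM}]\label{prop-known}
Let $\nu\in[0,1]$. There is $c>0$ such that, for all $l>0$,
\begin{align*}
\Lambda_+(|p|-\gc/|x|)\Lambda_+&\ge
\Lambda_+(c\,l^{-1/4}|p|^{3/4}-l^{-1})\Lambda_+,\\
|D_\nu-\alpha_0|&\ge c\,l^{-1/4}|p|^{3/4}-l^{-1}.
\end{align*}
\end{proposition}

Pick a smooth partition of unity $\sum_m\chi_m^2=1$, with bounded
derivatives, such that $\chi_m$ vanishes near all nuclei except $R_m$. (If
there is no point nucleus, add one with $\gamma_m=\nu_m=0$.) Let $D^U$ be
$D_0+U$ on the set of all $u$ for which each $\chi_mu$ lies in the domain of
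$D_{\nu_m}$, centered at $R_m$. Localizing a vector in the domain of the
adjoint shows that $D^U$ is self-adjoint. By Hardy's inequality,
$D^V:=D^U+V-U$ is symmetric on $\dom(D^U)$ and $D^U$-bounded. We put
$D_-:=\max\{-D^U,0\}$.

\begin{lemma}\label{le-T}
For large $C_0$ and $C_1$, the forms
$$
T':=D^V+C_0(D_-^{3/2}+1),\qquad T:=D^V+D_-^{7/4}+C_1
$$
on $\dom(D^U)$ satisfy $T'\ge0$ and $T\ge T'+\frac12D_-^{7/4}+1$. Denote the
Friedrichs extension of the second one by $T$ again. Then:

\noindent(i) $\la p\ra^{1/2}\le CT^{1/2}$ and
$\la p\ra^{1/2}\le C\la D^U\ra^{3/4}$.

\noindent(ii) For bounded real Lipschitz $\vt$,
$$
\|T^{1/2}e^{i\vt}u\|\le C\|T^{1/2}u\|+C\|\nabla\vt\|_\infty\|u\|.
$$
Multiplication by a Lipschitz function $\chi$ is bounded on $\dom(T^{1/2})$,
with norm at most $C(\|\chi\|_\infty+\|\nabla\chi\|_\infty)$.

\noindent(iii) Let $T^0$ be the operator $T$ for $U=V=0$. On vectors
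supported outside a fixed ball containing the nuclei in its interior, the
form norms of $T$ and $T^0$ are equivalent.
\end{lemma}

\begin{proof}
Let $D'$ be another operator of the type $D^U$, and let $|\chi|\le1$ be such
that $\chi\dom(D^U)\subset\dom(D')$ and $\|D'\chi-\chi D^U\|\le b$. Then,
for $\beta\in(0,1)$,
\begin{equation}\label{compare}
\|(D')_-^\beta\chi u\|\le C\|D_-^\beta u\|+C(1+b)\|u\|.
\end{equation}
Indeed, let $f$ be a smooth step from $1$ to $0$. By \eqref{intertwine} the
operator $\la D'\ra^\beta(f(D')\chi-\chi f(D^U))$ has norm at most $Cb$, and
interpolation gives
$\|\la D'\ra^\beta\chi v\|\le C\|(\la D^U\ra+b)^\beta v\|$.

We claim that, for large $C_0$ and all $l\in(0,1]$,
\begin{equation}\label{scale}
T'\ge c\,l^{-1/4}\la p\ra^{3/4}-Cl^{-1}.
\end{equation}
Consider first a single nucleus and $U_0=V_0=0$. If $\nu=\gamma$, then
$T'\ge\la D_\nu\ra\ge c|D_\nu-\alpha_0|$, and
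Proposition~\ref{prop-known} applies. If $\nu=0$, put
$v_\pm:=\Lambda_\pm v$. Hardy's inequalities give
$$
\la v,D^Vv\ra\ge\la v_+,(|p|-\gc/|x|)v_+\ra
-C\|\la p\ra^{3/4}v_-\|\,\|\la p\ra^{1/4}v\|-\|v\|^2 .
$$
Since $\Lambda_--\id_{\RR_-}(D_0)=O(\la p\ra^{-1})$, we also have
$\|\la p\ra^{3/4}v_-\|\le C\|D_-^{3/4}v\|+C\|v\|$. Now \eqref{scale} follows
from Proposition~\ref{prop-known}, one half of the first term being used to
absorb $\|\la p\ra^{1/4}v_+\|^2$. The general case follows from
\eqref{compare} and the identity
$\la u,D^Vu\ra=\sum_m\la\chi_mu,D^V\chi_mu\ra$. After enlarging $C_0$ we
have $T'\ge0$, and the bound on $T$ is clear.

(i) Let $\mathcal T$ be $T$ or $\la D^U\ra^{3/2}$, so that
$T'\le C\mathcal T$. Let $\mathsf P_a$ and $\mathsf T_b$ be the spectral
projections of $\la p\ra$ and $\mathcal T$ onto $[2^a,2^{a+1})$ and
$[2^b,2^{b+1})$. With $l=2^{-b}$, \eqref{scale} yields
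$\|\mathsf P_a\mathsf T_b\|\le C2^{-3(a-b)/8}$. Hence
$2^{(a-b)/4}\|\mathsf P_a\mathsf T_b\|\le C2^{-|a-b|/8}$, and
$\la p\ra^{1/4}\mathcal T^{-1/4}$ is bounded by Schur's test.

(ii) and (iii) follow from \eqref{compare} and
$e^{-i\vt}D^Ve^{i\vt}=D^V+\alpha\cdot\nabla\vt$. For the second claim in
(ii), write a suitable multiple of a real $\chi$ as $\sin\vt$.
\end{proof}

By Kato's inequality $|x_i-x_j|^{-1}$ is bounded by a multiple of
$\la p_i\ra$ and also of $\la p_j\ra$. Interpolation gives
\begin{equation}\label{W}
|x_i-x_j|^{-1}\le C\la p_i\ra^{1/2}\la p_j\ra^{1/2}\le C(T_i+T_j).
\end{equation}

Fix $\gamma_0\ge0$; physically, $\gamma_0=e^2$. A \emph{system} consists of
$N$ electrons, each carrying a coupling function $G^j$ and either the
potentials $(U,V)$ or, if it is \emph{free}, the potentials $(0,0)$,
together with constants $\gamma_{ij}\in\{0,\gamma_0\}$. We define
\begin{align*}
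D_j&:=D^U_j+\alpha_j\cdot\vp(G^j_{x_j}),\\
h(u)&:=\Big\la u,\Big(\sum_j\big(D_j^V+\alpha_j\cdot\vp(G^j_{x_j})\big)
+\sum_{i<j}\frac{\gamma_{ij}}{|x_i-x_j|}+\Hf\Big)u\Big\ra .
\end{align*}
The $D_j$ are self-adjoint by Lemma~\ref{le-res}. By Trotter's formula they
commute with each other and with all functions of the real field operators.
The form $h$ is bounded on the space $\QR$ with norm
$$
\|u\|_+^2:=\sum_j\|T_j^{1/2}u\|^2+\|u\|_1^2 .
$$
It is local: for bounded real Lipschitz functions $\chi$ on $\RR^{3N}$,
\begin{equation}\label{local}
h(\chi v,u)-h(v,\chi u)=\sum_j\la v,i\alpha_j\cdot\nabla_j\chi\,u\ra .
\end{equation}
In particular, $h(u)=\sum_n h(\chi_nu)$ for every finite Lipschitz partition
$\sum_n\chi_n^2=1$. We call $u\in\QR$ \emph{admissible at level $\lambda$}
if $\id_{(-\infty,\lambda)}(D_j)u=0$ for all $j$.

\begin{lemma}\label{le-coer}
Admissible vectors satisfy $h(u)\ge\frac12\|u\|_+^2-C\|u\|^2$. If $\lambda$
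is not an eigenvalue of the $D_j$, they are dense in the range of
$\prod_j\id_{[\lambda,\infty)}(D_j)$.
\end{lemma}

\begin{proof}
Let $f$ be a smooth step that equals $1$ near $-\infty$ and vanishes on
$[\lambda,\infty)$. Then $f(D_j)u=0$, and Lemma~\ref{le-f}(ii) gives
$\|(D_-)_j^{15/16}u\|\le C\|u\|_1$. By interpolation,
$\|(D_-)_j^{7/8}u\|\le C\|u\|_1^{14/15}\|u\|^{1/15}$. Together with
$|\la u,\alpha_j\cdot\vp(G^j)u\ra|\le C\|u\|\|u\|_1$ this proves the bound.
Density follows because $\prod_jf(D_j)$ preserves $\QR$ for all smooth steps
$f$.
\end{proof}

The \emph{physical system} has the potentials $(U,V)$ and $G^j=G$ for all
$j$, and $\gamma_{ij}=\gamma_0$. The restriction of its form to
antisymmetric admissible vectors is closed and semi-bounded. It defines the
\emph{no-pair Hamiltonian} $H_N(\lambda)$. Let $E_N(\lambda)$ be the infimum
of this form over normalized vectors, and put $E_0:=0$. For $U=V=0$ the
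infimum does not depend on $\lambda$, and we call it $E_N^0$. The
\emph{ionization threshold} is
$$
\Sigma_N(\lambda):=\min_{1\le M\le N}\big(E_{N-M}(\lambda)+E_M^0\big).
$$

If $U=0$, then $D_j$ has no spectrum in $(-1,1)$, and the projection
\eqref{proj} is bounded on $\QR$ by Lemma~\ref{le-f}(ii). It maps every
dense subspace of $\QR$ onto a form core. Hence $H_1$ is the Friedrichs
extension studied in \cite{KMS,KM}.

Let $\iota:\hh\to\kk$ be a real isometry intertwining the functions of
$\omega$. Replacing $G$ by $\iota G$ only adds uncoupled photons and leaves
$E_N(\lambda)$ unchanged. The resulting system will be called physical as
well. We also need the \emph{split system} over $\hh\oplus\hh$. It consists
of $N-M$ \emph{inner} electrons with potentials $(U,V)$ and coupling
$G\oplus0$, and of $M$ free \emph{outer} electrons with coupling $0\oplus G$.
Repulsion is kept, and antisymmetry is required, only within each cluster.
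Its form is a tensor sum with infimum $E_{N-M}(\lambda)+E_M^0$.

We call $\lambda\in(-1,1)$ \emph{regular} if it is not an eigenvalue of the
physical one-electron operator $D_1$ and if, for every $N$, there are
$C,\theta_0>0$ such that
\begin{equation}\label{regular}
E_N(\lambda)-E_N(\lambda-\ve)\le C\ve^{\theta_0}\quad\text{for small }\ve>0.
\end{equation}

\begin{lemma}\label{le-reg}
The set of levels that are not regular has Hausdorff dimension zero. It is
empty if $U=0$.
\end{lemma}

\begin{proof}
There are at most countably many eigenvalues, and $E_N$ is non-decreasing.
Fix $\theta>0$. If \eqref{regular} fails for all $\theta_0$, then $\lambda$
is the right end point of arbitrarily short intervals $J$ on which $E_N$
increases by more than $|J|^\theta$. By Vitali's covering lemma the set of
these $\lambda$ has locally finite $\theta$-dimensional Hausdorff measure.
For $U=0$ nothing depends on $\lambda$.
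\end{proof}

From now on we fix a regular $\lambda$ and drop it from the notation. We
also fix a compact interval $I\subset(-1,1)$ and $\ve_0>0$ such that $0$
and $[\lambda-2\ve_0,\lambda]$ lie in the interior of $I$.

\section{APPROXIMATELY ADMISSIBLE VECTORS}\label{sec-stab}

\noindent
We measure the violation of the constraint by the \emph{defect}
$$
\dd(u):=\max_j\dd_j(u),\qquad
\dd_j(u):=\sup_{0<\ve\le\ve_0}\ve^9\,
\|\id_{(-\infty,\lambda-\ve]}(D_j)u\| .
$$
Everything in this section remains true, with the same constants, if $\HR$
is tensored with an auxiliary Hilbert space on which all operators act
trivially.

\begin{lemma}\label{le-defect}
Let $D$, $F$, $J$, and $K=D'J-JD$ be as in Lemma~\ref{le-f}(i), and let
$\id_{(-\infty,\lambda)}(D)u=0$. Then the defect of $Ju$ with respect to
$D'$ is at most $C\|Ke^{-F}\|_{1\to0}\|e^Fu\|_1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le-f}(i) to a step that equals $1$ on
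$(-\infty,\lambda-\ve]$ and $0$ on $[\lambda,\infty)$.
\end{proof}

\begin{proposition}\label{prop-stab}
Consider a physical or a split system, and let $E$ be its infimum at level
$\lambda$. There is $\theta>0$ such that every $u\in\QR$ with the required
antisymmetry, admissible or not, satisfies
$$
h(u)\ge E\|u\|^2-C\,\dd(u)^\theta\|u\|_+^{2-\theta}.
$$
\end{proposition}

\begin{proof}
Let $\|u\|_+=1$ and $\ve\in(0,\ve_0]$. Pick smooth steps $f,g\ge0$ with
$f^2+g^2=1$, $f=0$ on $(-\infty,\lambda-2\ve]$, $f=1$ on
$[\lambda-\ve,\infty)$, and $n$-th derivatives of order $\ve^{-n}$. Write
$f_j=f(D_j)$, $g_j=g(D_j)$, and
$\delta:=\max_j\|g_ju\|\le\min\{1,\ve^{-9}\dd(u)\}$. Below, $C_\ve$ denotes
constants of the form $C\ve^{-n}$ with $n$ depending only on $N$. We claim
that
\begin{equation}\label{retract}
h(f_ju)\le h(u)+C_\ve\,\delta^{1/14}.
\end{equation}

Put $r:=(1-f_j)u$. Then $\|r\|\le\delta$. By Lemma~\ref{le-f}(ii),
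$\|f_ju\|_+\le C_\ve$ and $\|\la D_j^U\ra^{7/8}r\|\le C_\ve$. Thus
$\|\la D_j^U\ra^{3/4}r\|\le C_\ve\delta^{1/7}$. We go through the terms of
$h$.

The form $D_j^V=T'_j-C_0((D_-)_j^{3/2}+1)$ is the difference of two
non-negative forms, each dominated by both $CT_j$ and
$C\la D^U_j\ra^{3/2}$. It therefore changes by at most $C_\ve\delta^{1/7}$.
For $l\ne j$ the change of $D^V_l$ is
$$
-\la g_ju,D_l^Vg_ju\ra\le C_0\big(\|(D_-)_l^{3/4}g_ju\|^2+\delta^2\big)
\le C\delta^{2/7}.
$$
The repulsion terms not involving $j$ do not increase. For the others,
\eqref{W} and Lemma~\ref{le-T}(i) give
$$
\big\||x_j-x_l|^{-1/2}r\big\|^2\le
C\|\la D^U_j\ra^{3/4}r\|\,\|T_l^{1/2}r\|\le C_\ve\delta^{1/7}.
$$
The terms $\alpha_l\cdot\vp(G^l)$ change by at most $C_\ve\delta$. Finally,
since $\Re\la u,[\Hf,f_j]u\ra=0$,
\begin{align*}
&\la f_ju,\Hf f_ju\ra+\la g_ju,\Hf g_ju\ra-\la u,\Hf u\ra\\
&\qquad=\Re\la g_ju,[\Hf,g_j]u\ra-\Re\la r,[\Hf,f_j]u\ra\le C_\ve\delta
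\end{align*}
by Lemma~\ref{le-f}(ii). This proves \eqref{retract}.

The $f_j$ are commuting contractions, so we may iterate \eqref{retract}. The
vector $u':=f_1\cdots f_Nu$ has the required antisymmetry and is admissible
at level $\lambda-2\ve$. Moreover, $\|u-u'\|\le N\delta$. By
\eqref{regular},
$$
h(u)\ge h(u')-C_\ve\delta^{1/14}\ge
E\|u\|^2-C\ve^{\theta_0}-C_\ve\,\dd(u)^{1/14}.
$$
Choose $\ve$ as $\ve_0$ times a small power of $\dd(u)$.
\end{proof}

\section{EXPONENTIAL LOCALIZATION}\label{sec-loc}

\noindent
Let $\Pi_n$, $n\ge2$, be the projection in $\hh$ that keeps, on every sphere
$|k|=r$ and in every component, the spherical harmonics of degree at most
$n$. It commutes with $\omega$ and maps real functions to real ones. We
write $\|f\|_r$ for the norm of $f(r\,\cdot)$ in $L^2(S^2)$.

\begin{lemma}\label{le-ang}
For $r>0$ and $x\ne0$,
$$
\|\Pi_n^\perp G_x\|_r\le\frac{C}{r^{1/2}}\frac{(\Lambda|x|)^{n-1}}{(n-1)!},
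\qquad
\|\Pi_nG_x\|_r\le\frac{C}{r^{1/2}}\min\Big\{1,\frac{n^2}{r|x|}\Big\}.
$$
If $w(y)=L^{-3}w_0((y-y_0)/L)$ with a fixed $w_0\in C_0^\infty$, then
$$
\Big\|\int w(y)\,\tau_y^*\Pi_n\tau_yf\,dy\Big\|_r\le Cn^2(Lr)^{-2}\|f\|_r .
$$
\end{lemma}

\begin{proof}
For the first bound, subtract the Taylor polynomial of degree $n-2$ from
$e^{-ik\cdot x}$. The second involves only the harmonics of degree
$\ell\le n+2$ of the plane wave, whose squared norms are
$4\pi(2\ell+1)j_\ell(r|x|)^2$. The Legendre polynomial $P_\ell$ has total
variation at most $2\ell$ on $[-1,1]$. An integration by parts in
$|j_\ell(t)|=\frac12|\int_{-1}^1e^{its}P_\ell(s)\,ds|$ thus gives
$|j_\ell(t)|\le(\ell+1)/t$. The kernel of $\Pi_n$ on $S^2$ is bounded by
$Cn^2$. Hence the kernel of the averaged operator at $v,v'\in S^2$ is
bounded by $Cn^2(1+Lr|v-v'|)^{-4}$, and Schur's test gives the last bound.
\end{proof}

\begin{lemma}\label{le-hvz}
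For every $\delta>0$ there are $C,R>0$ such that all antisymmetric
admissible vectors of the physical system satisfy
$$
h(\psi)+C\|\id_{\{|X|\le R\}}\psi\|^2\ge(\Sigma_N-\delta)\|\psi\|^2 .
$$
\end{lemma}

\begin{proof}
Let $\kappa\in(0,1)$, and let $\rho_0\ge1/\kappa$ be so large that
$|U|+|V|\le\kappa$ for $|x|\ge\rho_0$. For $l=0,\dots,N$ use
Lemma~\ref{le-ang} and dominated convergence to choose successively $n_l$,
$L_l\ge\rho_l$, and $\rho_{l+1}:=8L_l$ such that
$$
|\Pi_{n_l}^\perp G_x|_\omega\le\kappa\ \ (|x|\le\rho_l),\qquad
|\Pi_{n_l}G_x|_\omega\le\kappa\ \ (|x|\ge L_l).
$$
Every configuration $X$ leaves one of the shells
$\{\rho_l/2\le|x|\le2L_l\}$ empty. Multiplying radial cutoffs and
normalizing, we obtain a partition $\sum\chi_{l,\cC}^2=1$ indexed by $l$ and
$\cC\subset\{1,\dots,N\}$, with $|\nabla\chi_{l,\cC}|\le C\kappa$. The
function $\chi_{l,\cC}$ is symmetric within $\cC$ and within its complement.
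On its support, $|x_j|\ge L_l$ for $j\in\cC$ and $|x_j|\le\rho_l$ otherwise.

Let $\chi=\chi_{l,\cC}$ with $\cC\ne\emptyset$, and let
$\iota f:=\Pi_{n_l}f\oplus\Pi_{n_l}^\perp f$. We regard
$u:=\chi\Gamma(\iota)\psi$ as a vector of the split system with outer
cluster $\cC$. Its norm $\|u\|_+$ in that system is at most $C\|\psi\|_+$ by
Lemma~\ref{le-T}. On $\supp\chi$ the coupling $\iota G$ differs by
$O(\kappa)$ from $G\oplus0$ for inner electrons and from $0\oplus G$ for
outer ones. Dropping the repulsion between the clusters, we find
$$
h(\chi\psi)\ge h^{\rm split}(u)-C\kappa\|\psi\|_1^2 .
$$
Lemma~\ref{le-defect} with $J=\chi$ and $F=0$ gives
$\dd(u)\le C\kappa\|\psi\|_1$. Hence, by Proposition~\ref{prop-stab},
$$
h(\chi\psi)\ge\Sigma_N\|\chi\psi\|^2-C\kappa^\theta\|\psi\|_+^2 .
$$
For $\cC=\emptyset$ the same bound holds with $E_N$ in place of $\Sigma_N$,
and $\chi$ has compact support. Sum these inequalities using \eqref{local},
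bound $\|\psi\|_+$ by Lemma~\ref{le-coer}, and take $\kappa$ small.
\end{proof}

\begin{theorem}[\bf Exponential localization]\label{thm-loc}
Let $\lambda$ be regular, let $E'<\Sigma_N$, and let
$\PP:=\id_{(-\infty,E']}(H_N)$. There are $a,C>0$ such that
$$
\|e^{a|x_j|}u\|_+\le C\|u\|,\qquad u\in\Ran\PP,\quad j=1,\dots,N.
$$
\end{theorem}

\begin{proof}
Write $H=H_N$. By Lemma~\ref{le-hvz} there is a bounded, compactly supported
function $W\ge0$ such that the operator $H_W$ defined by $h+W$ on
antisymmetric admissible vectors has spectrum strictly above $E'$. For small
$a>0$ and $n\in\mathbb N$ put
$$
w_j:=e^{a\min\{|x_j|,n\}},\qquad w:=\sum_jw_j,\qquad
m:=\|w\PP\|_{\HR\to\QR}<\infty .
$$
As $w_j/w$ is bounded and Lipschitz, $\|w_j\PP\|_{\HR\to\QR}\le Cm$.
Constants will be independent of $a$ and $n$.

Let $f$ be a smooth step from $0$ to $1$ that vanishes on
$(-\infty,\lambda]$. Let $g\in C_0^\infty(I)$ agree with $f-1$ on
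$[\lambda,\infty)$. The operator $\hat w:=\sum_jf(D_j)w_j$ preserves
antisymmetric admissible vectors $v$, and
$$
(\hat w-w)v=\sum_j\big([f(D_j),w_j]+w_jg(D_j)\big)v .
$$
By Lemma~\ref{le-f}(iv),(v), the operator $w_jg(D_j)$ is uniformly bounded
on $\QR$, and $[f(D_j),w_j]=Y_jw_j=w_jY_j'$, where $Y_j$ and $Y_j'$ have
norm at most $Ca$ on $\QR$. Let $u\in\Ran\PP$ be normalized. Using the first
factorization for $u$, and the second one together with \eqref{local} for
$v$, we obtain $\|(\hat w-w)u\|_+\le Cam+C$ and
$$
|h(v,\hat wu)-h(\hat wv,u)|+|\la v,\hat wu\ra-\la\hat wv,u\ra|
\le(Cam+C)\|v\|_+ .
$$
Now $h(\hat wv,u)=\la\hat wv,Hu\ra$ and $Hu\in\Ran\PP$. Consequently
$\mathcal R:=H_W\hat w\PP-\hat w\PP H$ has norm at most $Cam+C$ as a map
from $\Ran\PP$ to the dual of the form domain. On $\Ran\PP$,
$$
\hat w(H-z)^{-1}-(H_W-z)^{-1}\hat w=(H_W-z)^{-1}\mathcal R(H-z)^{-1}.
$$
Integrate along a contour that surrounds $[E_N,E']$ and stays to the left of
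the spectrum of $H_W$. This gives $\|\hat w\PP\|_{\HR\to\QR}\le Cam+C$,
whence $m\le Cam+C$. For small $a$, $m$ is thus bounded uniformly in $n$.
Let $n\to\infty$.
\end{proof}

\section{GROUND STATES BELOW THE THRESHOLD}\label{sec-gs}

\noindent
For small $\sigma>0$ we put
$$
s:=\sigma^{1/30},\qquad f^<:=\id_{\{\omega\le\sigma\}}f,\qquad f^>:=f-f^<,
\qquad H_<:=d\Gamma(\omega\id_{\{\omega\le\sigma\}}).
$$
For $y\in\RR^3$ and $f\in\hh$ let $\Delta f:=(-f^<)\oplus\tau_y^*f^<$. The
coupling
$$
G^\sharp_x:=G_x^>\oplus\tau_y^*G_x^<=(G_x\oplus0)+\Delta G_x
$$
takes its soft modes from a second copy of the field. We construct a
unitary that almost undoes this exchange for the electrons $j\le N'$. If
$e=0$, it is the identity.

Fix $n_0\in\mathbb N$. The Taylor polynomial of degree $n_0-1$ of
$x\mapsto G_x$ can be written as $\sum_\ell c_\ell(x)g_\ell$. Here $c_\ell$
is an $\RR^3$-valued homogeneous polynomial of degree $d_\ell<n_0$, and the
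$g_\ell\in\hh$ are real, linearly independent, and homogeneous of degree
$d_\ell-1/2$ on $\{|k|\le\Lambda\}$. The terms with $d_\ell=0$ are
$e_\mu G_{0,\mu}$.

Pick $0\le\zeta_0\in C_0^\infty(1,2)$, $\zeta_0\ne0$. By homogeneity the
matrix $\la g_\ell,\zeta_0(|k|/s)g_m\ra$ is $s^{d_\ell+d_m+2}$ times a fixed
positive definite matrix. So there are real
$\eta_\ell\in\operatorname{span}\{\zeta_0(|k|/s)g_m\}$ with
$$
\la\eta_\ell,g_m\ra=\delta_{\ell m},\qquad\|\eta_\ell\|\le Cs^{-d_\ell-1}.
$$
Let $\phi^0\in C_0^\infty(\RR^3,\RR^3)$ be the identity on the unit ball, and
put $\phi^s(x):=s^{-1}\phi^0(sx)$. Define
\begin{align*}
Y_\ell&:=\sum_{j\le N'}\phi^s_\mu(x_j),&
b_\ell(x)&:=\nabla\phi^s_\mu(x),&&\text{if }g_\ell=G_{0,\mu},\\
Y_\ell&:=\tfrac12\vp(-i\eta_\ell\oplus0),&
b_\ell(x)&:=\la\eta_\ell,G_x\ra,&&\text{if }d_\ell\ge1.
\end{align*}
By scaling and Taylor's formula,
\begin{equation}\label{b}
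|b_\ell(x)-c_\ell(x)|\le Cs^{-d_\ell}(s|x|)^{n_0},\qquad
|b_\ell(x)|\le C_ns^{-d_\ell}\la sx\ra^{-n}\ \text{ for all }n .
\end{equation}
The operators $\xi_\ell:=\vp(\Delta g_\ell)$ and $Y_\ell$ all commute,
because $\sigma<s$. We put
$$
S:=\exp\Big(-i\sum_\ell\xi_\ell Y_\ell\Big).
$$

\begin{lemma}\label{le-S}
(i) Conjugation by $S$ transforms $D_j$ and all terms of $h$ except $\Hf$ by
replacing $G^j$ with
$$
\hat G^j_x:=G^j_x-\sum_{d_\ell\ge1}\la\eta_\ell\oplus0,G^j_x\ra\Delta g_\ell
-\id_{\{j\le N'\}}\sum_{d_\ell=0}b_\ell(x)\Delta g_\ell .
$$
If $j\le N'$ and $G^j=G^\sharp$, then
$|\hat G^j_x-G_x\oplus0|_\omega\le C(s|x|)^{n_0}$.

\noindent(ii) There is a finite set $\mathcal S\subset\hh$, independent of
$y$ and of cardinality independent of $\sigma$, whose elements obey
$|f(k)|\le C|k|^{1/2}$, such that
$$
\|\Hf^{1/2}Su\|^2\le\|\Hf^{1/2}u\|^2+Cs^{-3}\|u\|_1
\Big(\sigma^2\|u\|_1+\sum_{f\in\mathcal S}\|a(\Delta f)u\|\Big).
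$$
Moreover, $\|Su\|_+\le C\|u\|_+$ and
$$
\|(H_<\otimes1)^{1/2}Su\|\ge\|(H_<\otimes1)^{1/2}u\|
-C(\sigma/s)^{3/2}\|u\|_1 .
$$
\end{lemma}

\begin{proof}
The commutation relations give the formula for $\hat G^j$ as well as
$$
S^*a(k)S=a(k)-i\sum_\ell(\Delta g_\ell)(k)Y_\ell
-\frac12\sum_{d_\ell\ge1}(\eta_\ell\oplus0)(k)\,\xi_\ell .
$$
We have $\|\omega^t\Delta g_\ell\|\le C\sigma^{d_\ell+1+t}$ for $|t|\le1$.
Also $\|Y_\ell u\|\le Cs^{-d_\ell-3/2}\|u\|_1$ and
$\|\xi_\ell u\|\le2\|a(\Delta g_\ell)u\|+C\sigma^{d_\ell+1}\|u\|$. Insert the
formula for $S^*a(k)S$ into $\int\omega\|a(k)Su\|^2dk$ and expand the
square. This proves the first bound in (ii), with $\mathcal S$ consisting of
the functions $s^{-d_\ell}\omega g_\ell^<$ and, for $d_\ell\ge1$,
$s^{1-d_\ell}g_\ell^<$. Integrating only over the soft modes of the first
copy gives the last bound.

In the spectral representation of the $\xi_\ell$, the terms with $d_\ell=0$
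generate a gauge transformation. The remaining ones commute with $T_j$.
Hence Lemma~\ref{le-T}(ii) yields $\|Su\|_+\le C\|u\|_+$. For the same
reason $S$ preserves the core $\dom(D^U_j)\cap\HR_1$, so that (i) holds for
the self-adjoint operators. Finally, for $G^j=G^\sharp$,
$$
\hat G^j_x-G_x\oplus0=\Delta\Big(G_x-\sum_\ell c_\ell(x)g_\ell\Big)
+\sum_\ell(c_\ell(x)-b_\ell(x))\Delta g_\ell .
$$
The asserted bound follows from Taylor's formula and \eqref{b}.
\end{proof}

We fix $n_0$ so large that $s^{n_0\theta}\le\sigma^2$, where $\theta\le1$ is
the exponent in Proposition~\ref{prop-stab}.

\begin{proposition}[\bf Soft photon bound]\label{prop-soft}
Let $\PP$ be as in Theorem~\ref{thm-loc}. For all normalized
$\psi\in\Ran\PP$ and all small $\sigma$,
$$
\la\psi,H_<\psi\ra\le C\big(h(\psi)-E_N+\sigma^{19/10}\big).
$$
\end{proposition}

\begin{proof}
Take $N'=N$, $y=0$, and $u:=\psi\otimes\Omega$, where $\Omega$ is the vacuum
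of the second copy. Put $\Upsilon:=\|H_<^{1/2}\psi\|$, and let $h^\sharp$ be
the form with coupling $G^\sharp$. For $f\in\mathcal S$ we have
$\|a(\Delta f)u\|\le C\sigma^{3/2}\Upsilon$. Thus Lemma~\ref{le-S} and
Theorem~\ref{thm-loc} give
$$
h^\sharp(Su)\le h(\psi)+Cs^{n_0}+Cs^{-3}(\sigma^2+\sigma^{3/2}\Upsilon).
$$
By Lemma~\ref{le-defect} with $J=1$ and $F=a|x_j|$, the defect of $Su$ in
the system with coupling $G^\sharp$ is at most $Cs^{n_0}$. The soft modes of
the first copy do not occur in $G^\sharp$. Treating their Fock space as an
auxiliary factor, we infer from Proposition~\ref{prop-stab} that
$$
h^\sharp(Su)-\|(H_<\otimes1)^{1/2}Su\|^2\ge E_N-C\sigma^2 .
$$
The subtracted term is at least $\Upsilon^2/2-C(\sigma/s)^3$. Since
$s^{-3}=\sigma^{-1/10}$, the claim follows.
\end{proof}

\begin{proposition}\label{prop-exist}
If $\lambda$ is regular and $E_N<\Sigma_N$, then $E_N$ is an eigenvalue of
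$H_N$ of finite multiplicity.
\end{proposition}

\begin{proof}
Fix $E'\in(E_N,\Sigma_N)$. Choose finite partitions of the shells
$\{2^{-l}\le|k|<2^l\}$ into cells of diameter at most $4^{-l}$. They are to
be invariant under $k\mapsto-k$, and each cell is to be a union of cells of
the next partition. Let $\sE_l$ be the projection onto the functions that
are constant on the cells and vanish outside the shell. Then
$\sE_l\nearrow1$. Moreover, $\sE_l$ commutes with a function $\omega_l$
satisfying $\omega\le\omega_l\le(1+2^{-l})\omega$. It follows that
$$
\sE_l\omega\sE_l+\sE_l^\perp\omega\sE_l^\perp\le(1+2^{-l})\omega,
$$
and that $|\sE_l^\perp G_x|_\omega\to0$, boundedly and locally uniformly in
$x$.

Put $\iota_lf:=\sE_lf\oplus\sE_l^\perp f$. For normalized $\psi\in\Ran\PP$
the vector $u:=\Gamma(\iota_l)\psi$ is admissible for the coupling
$\iota_lG$. We compare this coupling with $G\oplus0$ and afterwards regard
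the second Fock space as auxiliary. By Theorem~\ref{thm-loc} and
Lemma~\ref{le-defect} there are numbers $\delta_l\to0$, independent of
$\psi$, such that
\begin{equation}\label{reset}
\|u\|_+\le C,\quad\dd(u)\le\delta_l,\quad
h(u)+\la\psi,d\Gamma(\sE_l^\perp\omega\sE_l^\perp)\psi\ra
\le h(\psi)+\delta_l .
\end{equation}

Let $\psi_n\in\Ran\PP$ be normalized with $h(\psi_n)\to E_N$. Passing to a
subsequence, we may assume that the limits
$\mathsf n_l:=\lim_n\la\psi_n,d\Gamma(\sE_l)\psi_n\ra$ exist. They increase
with $l$. Proposition~\ref{prop-soft}, summed over dyadic shells, shows that
they have a finite limit $\mathsf n_\infty$. Choose $n(l)\ge l$ such that
$\psi_{n(l)}$ realizes $\mathsf n_1,\dots,\mathsf n_l$ up to an error $1/l$.
Let $u_l:=\Gamma(\iota_l)\psi_{n(l)}$, and let $\varrho_l$ be its reduced
density matrix on $\HR$. Then, for all $l$ and $m$,
\begin{align*}
\operatorname{tr}\varrho_l\Big(\sum_j(\la p_j\ra^{1/2}+|x_j|)+d\Gamma(1)\Big)
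&\le C,\\
\operatorname{tr}\varrho_l\,d\Gamma(\sE_m^\perp)
&\le\mathsf n_\infty-\mathsf n_m+2/m .
\end{align*}
Up to an arbitrarily small error, all $\varrho_l$ therefore live on one
finite-dimensional subspace. Hence a subsequence converges in trace norm.

The quantities $\|u_l\|_+$, $\dd(u_l)$, and $h(u_l)$ depend only on
$\varrho_l$. So we may replace $u_l$ by
$\varrho_l^{1/2}\in\HR\otimes\overline\HR$. These vectors converge in norm,
and weakly with respect to $\|\cdot\|_+$, to a normalized $u$. The defect is
continuous in the norm, so $\dd(u)=0$ and $u$ is admissible. By
Proposition~\ref{prop-stab}, $\liminf h(u_l-u)\ge0$. Thus
$h(u)\le\liminf h(u_l)\le E_N$. Every vector in the range of the limiting
density matrix is therefore a ground state.

Finally, let $\psi$ run through the normalized ground states. By
\eqref{reset} and Proposition~\ref{prop-stab},
$\la\psi,d\Gamma(\sE_l^\perp\omega\sE_l^\perp)\psi\ra\to0$ uniformly in
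$\psi$. For $l\ge m$ we have
$\sE_l^\perp\le\id_{\{\omega<2^{-m}\}}+2^m\sE_l^\perp\omega\sE_l^\perp$.
By Proposition~\ref{prop-soft} the photon number of $\psi$ is thus uniformly
bounded, and $\la\psi,d\Gamma(\sE_l^\perp)\psi\ra\to0$ uniformly. As above,
these vectors form a precompact set. So the eigenspace is
finite-dimensional.
\end{proof}

\section{BINDING AND GROUND STATES AT CRITICAL COUPLING}\label{sec-bind}

\noindent
It remains to prove $E_N<\Sigma_N$. Free electrons at distance $L$ from an
ion gain an energy of order $1/L$, so all errors have to be $o(1/L)$. We
begin with three lemmas.

For a free electron let $P_j:=\id_{(0,\infty)}(D_j)$. Let $B_j$ be a
Hermitian matrix depending on $x_j$ and on the real field operators, and put
$\|B\|:=\max_j\|B_j\|_{0,1}$.

\begin{lemma}\label{le-taylor}
Let $u$ be admissible, and let $j$ run through the free electrons. For small
$\|B\|$ the vector $u(B):=\prod_j\id_{(0,\infty)}(D_j+B_j)u$ satisfies
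$$
\|u(B)-u-u'(B)\|_+\le C\|B\|^2\|u\|_+,\qquad
\|u'(B)\|_+\le C\|B\|\|u\|_+,
$$
where $u'(B)$ is linear in $B$. If the $B_j$ are scalar Lipschitz functions
of $x_j$ alone, then
$\|u'(B)\|_+\le C\max_j\|\nabla B_j\|_\infty\|u\|_+$.
\end{lemma}

\begin{proof}
All projections can be written as a fixed smooth step $f$ of the respective
operator. By \eqref{intertwine}, the resolvent identity, and
Lemma~\ref{le-f}(iii),
$$
f(D_j+B_j)=P_j+P_j'+O(\|B\|^2),\qquad P_j':=-\int R_jB_jR_j\,d\mu,
$$
as operators on $\QR$. As $P_l$ commutes with $P_j'$ for $l\ne j$, we may
take $u'(B)=\sum_jP_j'u$. In the scalar case, commute $B_j$ through one
resolvent and use $\int R_j^2\,d\mu=-f'(D_j)=0$.
\end{proof}

\begin{lemma}\label{le-free}
Consider the physical system of $M$ electrons with $U=V=0$. Denote its form
by $h^0$ and put $P:=P_1\cdots P_M$. For large $L$ there are a union $\cO$
of at most $M$ balls of radius $2L$ and a normalized antisymmetric
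$\tilde\psi$ such that
$$
\|\tilde\psi\|_+\le C,\qquad
(h^0-E_M^0)(P\tilde\psi)+\|(1-P)\tilde\psi\|^2\le CL^{-2}.
$$
On the support of $\tilde\psi$ all electrons lie in $\cO$, and each of the
balls contains at least one.
\end{lemma}

\begin{proof}
On antisymmetric vectors the form
$$
\qq(u):=(h^0-E_M^0)(Pu)+\|(1-P)u\|^2+L^{-2}\|u\|_+^2
$$
is non-negative. Pick a normalized admissible antisymmetric $\psi$ with
$h^0(\psi)\le E_M^0+L^{-2}$. Let $\vt$ be bounded and real with
$|\nabla\vt|\le C/L$. Put $\Theta:=\sum_j\vt(x_j)$ and
$B_j:=\alpha_j\cdot\nabla\vt(x_j)$. Then
$Pe^{\pm i\Theta}\psi=e^{\pm i\Theta}\psi(\pm B)$. The terms linear in $B$
cancel in $\qq(e^{i\Theta}\psi)+\qq(e^{-i\Theta}\psi)$, so
Lemma~\ref{le-taylor} gives $\qq(e^{i\Theta}\psi)\le CL^{-2}$.

Next, let $\eta$ be complex-valued with $|\eta|\le1/2$ and
$|\nabla\eta|\le C/L$. For $|z|=1$ the function $(\eta+z)/(1+\bar\eta z)$ is
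of the form $e^{i\vt}$ with $\vt$ as above. By the mean value theorem for
holomorphic functions of $z$, the product $\prod_j\eta(x_j)$ is an average
of such factors $e^{i\Theta}$. By convexity,
$\qq(\prod_j\eta(x_j)\psi)\le CL^{-2}$.

We apply this to $\eta=\frac12\sum_{\nu\in\mathbb Z^3}z_\nu\zeta(x/L-\nu)$.
Here $0\le\zeta\in C_0^\infty(\{|x|<2\})$, $\sum_\nu\zeta(\cdot-\nu)=1$, and
the $z_\nu$ are independent and uniformly distributed on the unit circle.
Expand $\prod_j\eta(x_j)=\sum_\beta z^\beta\chi_\beta(X)$ in monomials. The
$\chi_\beta$ are symmetric, have the asserted support properties, and
satisfy $\sum_\beta\chi_\beta^2\ge c>0$. Bessel's inequality gives
$\sum_\beta\qq(\chi_\beta\psi)\le CL^{-2}$. Hence
$\qq(\chi_\beta\psi)\le CL^{-2}\|\chi_\beta\psi\|^2$ for some $\beta$ with
$\chi_\beta\psi\ne0$. Normalize this vector.
\end{proof}

In the next lemma we identify the Fock space with an $L^2$-space on which
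the real field operators are Gaussian random variables. The expectation is
denoted by $\EE$, and $a(k)$ acts as a derivation.

\begin{lemma}\label{le-cut}
Let $\cN:=\sup_f|\vp(f)|$, where $f$ runs through a family of real functions
supported in $\{\omega\le\Lambda\}$ with $|f|_\omega\le1$, and assume that
$\EE\cN<\infty$. Let $u$ be an admissible vector of the split system with the
required antisymmetry and $\|u\|\le1$. Write $\qq:=h-E_{N-M}-E^0_M$. For
$t\ge\EE\cN$ put $\vt:=\frac\pi2e^{\min\{\cN-t,0\}}$. Then $\cos(\vt)u$ is
admissible, vanishes where $\cN\ge t$, and satisfies
$$
\qq(\cos(\vt)u)+\|u-\cos(\vt)u\|_+^2\le
C\big(\qq(u)+e^{-2(t-\EE\cN)}\big).
$$
\end{lemma}

\begin{proof}
Almost surely, $\|\omega^{-1/2}a(\cdot)\cN\|\le1$ and
$\|\omega^{1/2}a(\cdot)\cN\|\le\Lambda$. We use the Gaussian covariance
identity
$$
\EE[\cN\rho]-\EE\cN\,\EE\rho=\int_0^\infty e^{-r}\,
\EE\la\Gamma(e^{-r})a(\cdot)\cN,a(\cdot)\rho\ra\,dr
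$$
with $\rho=|v|^2$ for polynomial $v$. As $\Gamma(e^{-r})$ is a Markov
operator, it gives
$\la v,\cN v\ra\le\EE\cN\|v\|^2+2\|v\|\|\Hf^{1/2}v\|$. This extends to
$\HR_1$. By Lemma~\ref{le-coer}, $\qq\ge\frac12(\cN-\EE\cN)-C$ on admissible
vectors.

Functions of $\cN$ commute with the $D_j$ and with all terms of $h$ except
$\Hf$. The localization error for $\Hf$ is
$\|\omega^{1/2}a(\cdot)\vt\|^2\le C\sin^2\vt$. Therefore
$$
\qq(\cos(\vt)u)+\|\sin(\vt)u\|^2\le\qq(u)
+\sup\Big\{\sin^2(\vt)\big(C-\tfrac12(\cN-\EE\cN)\big)_+\Big\},
$$
and the supremum is at most $Ce^{-2(t-\EE\cN)}$. The bound on
$\|u-\cos(\vt)u\|_+$ follows from $\qq\ge0$ and Lemma~\ref{le-coer}.
\end{proof}

\begin{theorem}[\bf Existence of ground states]\label{thm-main}
Let $e\in\RR$, $\Lambda>0$, and $\gamma_0\ge0$, and let $U,V$ satisfy
Hypothesis~\ref{hyp}. There is a set $\mathcal E\subset(-1,1)$ of Hausdorff
dimension zero, empty if $U=0$, with the following property. If
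$\lambda\in(-1,1)\setminus\mathcal E$ and
\begin{equation}\label{zhislin}
\limsup_{|x|\to\infty}|x|V(x)<-(N-1)\gamma_0,
\end{equation}
then $E_N(\lambda)<\Sigma_N(\lambda)$, and $E_N(\lambda)$ is an eigenvalue of
$H_N(\lambda)$ of finite multiplicity with exponentially localized
eigenvectors.

In particular, this holds in the Furry picture
$U=V=-\sum_me^2Z_m/|x-R_m|$, $\gamma_0=e^2$, whenever $0<e^2Z_m\le1$ for all
$m$ and $N<1+\sum_mZ_m$.
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the set in Lemma~\ref{le-reg}. By Theorem~\ref{thm-loc}
and Proposition~\ref{prop-exist} it suffices to prove $E_N<\Sigma_N$. We
argue by induction on $N$. Fix $M\in\{1,\dots,N\}$, put $N':=N-M$ and
$E':=E_{N'}+E_M^0$, and suppose that $E_N\ge E'$. Let $\phi$ be a normalized
ground state of $H_{N'}$; for $N'=0$ it is the vacuum. We let $L\to\infty$
and set
$$
\sigma:=L^{-4/7},\qquad R:=(\log L)^2,\qquad n:=\lceil C_2R\rceil .
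$$
By Lemma~\ref{le-ang} we can fix $C_2$ such that
$|\Pi_n^\perp G_x|_\omega=O(L^{-\infty})$ for $|x|\le R$. The symbol
$\lesssim$ will hide powers of $\log L$.

\emph{Step 1: geometry and couplings.} Take $\tilde\psi$ and $\cO$ from
Lemma~\ref{le-free}. Let $\cO'$ be the $L$-neighborhood of $\cO$. Among the
centers of the balls let $x_*$ have the smallest third coordinate, and put
$y_0:=-x_*+5Le_3$. Let $w$ be a probability density as in
Lemma~\ref{le-ang}, supported in $\{|y-y_0|\le L\}$. For $y\in\supp w$ we
have $|x+y|\ge L$ on $\cO'$, and $|x+y|\le8L$ on the ball around $x_*$.

An outer electron with coordinate $x$ will be placed at $x+y$. With
$\Pi:=\id_{\{\omega>\sigma\}}\Pi_n$ we use the physical system given by the
isometry
$$
\iota_yf:=\Pi f\oplus\tau_y^*\Pi^\perp f .
$$
The coupling of the inner electrons is
$\iota_yG_x=G^\sharp_x+O(L^{-\infty})$ for $|x|\le R$. That of the outer
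ones is
$$
\iota_yG_{x+y}=(0\oplus G_x)+K_{y,x},\qquad
K_{y,x}:=\Pi\tau_yG_x\oplus(-\tau_y^*\Pi\tau_yG_x).
$$
Put $\bar K_x:=\int w(y)K_{y,x}\,dy$. For $x\in\cO'$ and $y\in\supp w$,
Lemma~\ref{le-ang} and $|\int w(y)\tau_y\,dy|\le C(L|k|)^{-2}$ give
\begin{align*}
|K_{y,x}|_\omega&\le\kappa:=Cn^2\sigma^{-1/2}L^{-1}\lesssim L^{-5/7},\\
|\bar K_x|_\omega&\le\bar\kappa:=Cn^2\sigma^{-3/2}L^{-2}\lesssim L^{-8/7}.
\end{align*}

\emph{Step 2: truncation of the field.} The vector
$u_0:=\phi\otimes P\tilde\psi$ is admissible for the split system, and
$\qq(u_0)\le CL^{-2}$ with $\qq:=h^{\rm split}-E'$. Define $\cN$ by means of
the components of $K_{y,x}/\kappa$ and $\bar K_x/\bar\kappa$, for
$x\in\cO'$ and $y\in\supp w$. This family is bounded and can be covered by
$(L/\ve)^C$ balls of radius $\ve\le1$. Dudley's entropy bound \cite{Dudley}
gives $\EE\cN\le C\sqrt{\log L}$. Lemma~\ref{le-cut} with $t:=2\log L$
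produces an admissible $u_1$, independent of $y$ and supported in
$\{\cN\le t\}$, such that
$$
\qq(u_1)+\|u_1-u_0\|_+^2\le CL^{-2}.
$$

\emph{Step 3: adjustment of the outer electrons.} Let $\zeta_1$ be supported
in $\cO'$ and equal to $1$ within distance $L/2$ of $\cO$, with
$|\nabla\zeta_1|\le C/L$. Let $\zeta_2$ be a cutoff of bounded slope that
equals $1$ on $[0,t]$ and vanishes beyond $t+1$. For the outer electrons put
$B_y:=B^A_y+B_y^U$ with
$$
B^A_{y,j}:=\zeta_1(x_j)\zeta_2(\cN)\,\alpha_j\cdot\vp(K_{y,x_j}),\qquad
B^U_{y,j}:=\zeta_1(x_j)U(x_j+y).
$$
By the definition of $\cN$ and Hypothesis~\ref{hyp},
$$
\|B_y\|\lesssim L^{-5/7},\qquad
\Big\|\int w(y)B^A_y\,dy\Big\|\lesssim L^{-8/7},\qquad
|\nabla B^U_{y,j}|\le CL^{-2}.
$$
Let $u_y:=u_1(B_y)$. It is again supported in $\{\cN\le t\}$, and
$\|u_y-u_0\|_+\lesssim L^{-5/7}$. By Lemma~\ref{le-taylor}, the quantity
$\qq(u_y)+\sum_j\la u_y,B^A_{y,j}u_y\ra$ equals $\qq(u_1)$, plus a bounded
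linear functional of $B_y^A$, plus $O(\|B_y\|^2+L^{-2})$. The functional
does not depend on $y$. Hence
\begin{equation}\label{outer}
\int w(y)\Big(\qq(u_y)+\sum_j\la u_y,B^A_{y,j}u_y\ra\Big)dy
\lesssim L^{-8/7}.
\end{equation}

Put $F_j:=a|x_j|$ for inner and $F_j:=a\dist(x_j,\cO)$ for outer electrons.
For small $a$, Theorem~\ref{thm-loc} and Lemma~\ref{le-f}(iv) give
$\|e^{F_j}u_y\|_+\le C$. Let $\chi$ be a product of one-electron cutoffs of
bounded slope. The inner ones pass from $1$ to $0$ in $R/2\le|x|\le R$, and
the outer ones in $L/4\le\dist(x,\cO)\le L/2$. Then $v_y:=\chi u_y$
satisfies $\|v_y-u_y\|_+=O(L^{-\infty})$.

\emph{Step 4: adjustment of the inner electrons.} Let $S=S_y$ be the unitary
of Lemma~\ref{le-S}. For large $L$ we have $\Pi\eta_\ell=\eta_\ell$.
Consequently, on $\supp\chi$ the transformed couplings are
\begin{equation}\label{transformed}
\begin{aligned}
\hat G^j_x&=(G_x\oplus0)+O((s|x|)^{n_0})+O(L^{-\infty})&&\text{(inner)},\\
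\hat G^j_x&=(0\oplus G_x)+K_{y,x}+O(L^{-\infty})&&\text{(outer)}.
\end{aligned}
\end{equation}
In the second line we used the decay of $b_\ell(x+y)$ in \eqref{b}.

For $f\in\mathcal S$, Proposition~\ref{prop-soft} applied to $\phi$ gives
\begin{align*}
\|a(\Delta f)v_y\|&\le C\sigma^{3/2}\big(\|H_<^{1/2}\phi\|+\|v_y-u_0\|_1\big)
+\|a(\tau_y^*f^<)P\tilde\psi\|\\
&\le C\sigma^2+\|a(\tau_y^*f^<)P\tilde\psi\| .
\end{align*}
By Plancherel's theorem and $|f(k)|^2\le C|k|$,
$$
\int w(y)\|a(\tau_y^*f^<)P\tilde\psi\|^2dy\le
CL^{-3}\|\Hf^{1/2}P\tilde\psi\|^2 .
$$
Thus Lemma~\ref{le-S}(ii) yields
\begin{equation}\label{inner}
\int w(y)\big(\|\Hf^{1/2}S_yv_y\|^2-\|\Hf^{1/2}v_y\|^2\big)dy
\le Cs^{-3}\sigma^2=CL^{-38/35}.
\end{equation}

\emph{Step 5: the trial state.} Shift the outer coordinates of $S_yv_y$ by
$y$ and antisymmetrize. The terms belonging to different choices of the
outer cluster have separated supports. With the usual normalization we
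therefore obtain a vector $\Psi_y$ with $\|\Psi_y\|=\|v_y\|$. By
\eqref{local} there are no exchange terms in $h(\Psi_y)$, and by
Lemma~\ref{le-T}(iii), $\|\Psi_y\|_+\le C$.

To estimate its defect, conjugate by $S_y$ and apply Lemma~\ref{le-defect}
to $u_y$, with the weights $F_j$ and $J=\chi\id_{\{\cN\le t\}}$. For an inner
electron, $D$ is the operator $D_j$ of the split system. For an outer one it
is $D_j+B_{y,j}$, which on the range of $J$ contains the potential
$U(x_j+y)$ and the coupling $(0\oplus G)+K_y$. By \eqref{transformed},
$\|Ke^{-F_j}\|_{1\to0}\le Cs^{n_0}$ in both cases. So
$\dd(\Psi_y)\le Cs^{n_0}$, and Proposition~\ref{prop-stab} gives
\begin{equation}\label{lower}
h(\Psi_y)-E'\|\Psi_y\|^2\ge(E_N-E')\|\Psi_y\|^2-C\sigma^2\ge-CL^{-8/7}.
\end{equation}

The potential terms of $h$ that are missing in the split system are
$$
\sum_{j>N'}\Big(V(x_j+y)+\sum_{i\le N'}\frac{\gamma_0}{|x_j+y-x_i|}\Big).
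$$
By \eqref{zhislin} and $R/L\to0$, this function is at most
$-c\sum_{j>N'}|x_j+y|^{-1}$ on $\supp\chi$. The operator $S_y$ commutes with
the positions, and $\|v_y-\phi\otimes\tilde\psi\|\to0$. In the state
$\tilde\psi$ some electron has $|x_j+y|\le8L$. Hence these terms contribute
at most $-c'/L$, with $c'>0$ independent of $L$ and $y$. All remaining terms
are estimated by \eqref{outer}, \eqref{transformed}, and \eqref{inner}.
Altogether,
$$
\int w(y)\big(h(\Psi_y)-E'\|\Psi_y\|^2\big)dy\le-c'L^{-1}+CL^{-38/35}.
$$
For large $L$ this contradicts \eqref{lower}. Thus $E_N<E_{N-M}+E_M^0$ for
every $M$.
\end{proof}

\begin{remark}
Apart from the countably many eigenvalues of $D_1$, levels are excluded only
to secure \eqref{regular}. The theorem therefore holds at every level at
which this one-sided H\"older condition can be verified. For $U\ne0$ our
argument does not decide whether a prescribed level, such as $\lambda=0$,
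has this property.
\end{remark}

\appendix
\section{ESTIMATES ON FUNCTIONS OF DIRAC OPERATORS}\label{app}

\noindent
Here $D=D^U+\alpha\cdot\vp(G')+B$ acts on one electron and on the field,
where $G'$ is a coupling function. We take $B=0$ unless $U=0$. In the latter
case $B$ may be any self-adjoint operator that commutes with functions of
$x$ and has sufficiently small norm $\|B\|_{0,1}$.

A \emph{weight} is a bounded real Lipschitz function $F$ of that electron's
position with $|\nabla F|\le a_0$, where $a_0>0$ is small and depends only
on $I$. If $U\ne0$, we also require that $F$ have a fixed sign and that
$F(0)=0$. Unbounded weights in the main text are understood as limits of
their truncations. We put
$$
R:=(D-z)^{-1},\qquad R^F:=e^FRe^{-F},\qquad
\varrho(z):=|\Im z|^{-1}+|\Im z|^{-2}.
$$

\begin{lemma}\label{le-res}
$D$ is essentially self-adjoint on $\dom(D^U)\cap\HR_1$. For $\Re z\in I$,
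$\Im z\ne0$, and $\beta\in[0,1]$,
$$
\|R^F\|_{0,1}\le C\varrho(z),\qquad
\|\la D^U\ra^\beta R^F\|_{1\to0}\le C\la\Im z\ra^\beta\varrho(z).
$$
\end{lemma}

\begin{proof}
Assume first that $B=0$. Let $\Theta:=\Hf+E$ with $E\ge\Lambda+1$. As in
\cite{MS1}, the pull-through formula gives
$$
\Theta^{\pm1/2}a(f)\Theta^{\mp1/2}-a(f)=\int\overline{f(k)}
\big\{(1+\omega(k)/\Theta)^{\mp1/2}-1\big\}a(k)\,dk .
$$
On $\supp f$ the curly bracket is bounded by $2\omega/(\Theta+\omega)$. By
the Cauchy--Schwarz inequality and by taking adjoints,
\begin{equation}\label{conj}
\|\Theta^{\pm1/2}\alpha\cdot\vp(G')\Theta^{\mp1/2}-\alpha\cdot\vp(G')\|
\le CE^{-1/2}.
\end{equation}
If $(D^*\pm i)v=0$, it follows that $v_E:=E^{1/2}\Theta^{-1/2}v$ lies in
$\dom(D^U)\cap\HR_1$ and that $\|(D\pm i)v_E\|\le CE^{-1/2}\|v\|$. Since
$v_E\to v$, we get $v=0$. This proves essential self-adjointness.

The operator $D_A:=D_0+\alpha\cdot\vp(G')$ has no spectrum in $(-1,1)$,
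because $\alpha_0$ anticommutes with the remaining terms. Let
$c:=\dist(I,\{\pm1\})$ and $a_0\le c/4$. Let $\chi$ be smooth, equal to $1$
near infinity, and supported where $|U|\le c/4$. For $F\ge0$ put
$v:=Re^{-F}u$ and $v':=\chi e^Fv$. Then $\|v\|\le\|u\|/|\Im z|$ and
$$
(D_A-z)v'=\chi u-Uv'-i\alpha\cdot\nabla F\,v'
-i\alpha\cdot\nabla\chi\,e^Fv .
$$
The norm of the left side is at least $(c^2+|\Im z|^2)^{1/2}\|v'\|$. Hence
$\|R^F\|\le C/|\Im z|$. The case $F\le0$ follows by duality. If $U=0$, a
Neumann series gives $\|R^F\|\le C\la\Im z\ra^{-1}$ for all weights.

By \eqref{conj} and another Neumann series,
$\|\Theta^{1/2}R^F\Theta^{-1/2}\|\le2\|R^F\|$ for $E=C(1+\|R^F\|^2)$. Thus
the norm of $R^F$ on $\HR_1$ is at most $C\|R^F\|(1+\|R^F\|)$. For $U=0$
both norms are $O(\la\Im z\ra^{-1})$, so a small $B$ can be added. Finally,
$$
D^UR^Fu=u+\big(z-\alpha\cdot\vp(G')-B-i\alpha\cdot\nabla F\big)R^Fu .
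$$
This proves the second bound for $\beta=1$, and interpolation gives the
rest.
\end{proof}

A \emph{smooth step} of width $\ve\in(0,1]$ is a function
$f\in C^\infty(\RR,\RR)$ with $\supp f'\subset I$ and $|f^{(m)}|\le C\ve^{-m}$
for $m\le9$. Let $\zeta\in C_0^\infty(\RR)$ equal $1$ on $[-1,1]$, and put
$$
\tilde f(t+ir):=f(t)+\zeta(r)\sum_{m=1}^8f^{(m)}(t)\frac{(ir)^m}{m!},\qquad
d\mu:=\pi^{-1}\,\partial_{\bar z}\tilde f\,dt\,dr .
$$
Then $|d\mu|\le C\ve^{-9}\id_I(t)\min\{1,|r|^8\}\,dt\,dr$. The
Cauchy--Pompeiu formula gives
$f(t)-f(0)=\int((t-z)^{-1}+z^{-1})\,d\mu(z)$. This variant of the
Helffer--Sj\"ostrand formula uses only resolvents with $\Re z\in I$.

\begin{lemma}\label{le-f}
Let $f$ be a smooth step of width $\ve$, and let $F$ be a weight.

\noindent(i) Let $D'$ be self-adjoint, and let $J$ be a bounded operator
mapping $\dom(D^U)\cap\HR_1$ into $\dom(D')$. Assume that $K:=D'J-JD$ is
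bounded from $\HR_1$ to $\HR_0$. Then, on $\HR_1$,
\begin{equation}\label{intertwine}
f(D')J-Jf(D)=-\int(D'-z)^{-1}KR\,d\mu(z).
\end{equation}
Applied to $u$, this has norm at most
$C\ve^{-9}\|Ke^{-F}\|_{1\to0}\|e^Fu\|_1$.

\noindent(ii) Let $B=0$ and $\beta<1$. Then
$$
\|\la D^U\ra^\beta(f(D)-f(D^U))\|_{1\to0}+\|[\Hf,f(D)]\|_{1\to0}
+\|f(D)\|_{\QR\to\QR}\le C\ve^{-9}.
$$

\noindent(iii) Let $R_1,R_2,R_3$ be weighted resolvents as in
Lemma~\ref{le-res}, and let $K_1,K_2$ be operators, all acting on the same
electron and on the field. On $\QR$ the operators $\int R_1K_1R_2\,d\mu$ and
$\int R_1K_1R_2K_2R_3\,d\mu$ have norms at most $C\ve^{-9}\|K_1\|_{0,1}$ and
$C\ve^{-9}\|K_1\|_{0,1}\|K_2\|_{0,1}$, respectively.

\noindent(iv) $f(D)$ is bounded on $\QR$ also for $B\ne0$, and
$$
\|e^Ff(D)e^{-F}-f(D)\|_{\QR\to\QR}\le C\ve^{-9}\|\nabla F\|_\infty .
$$

\noindent(v) For $B=0$ and $g\in C_0^\infty(I)$, the operator $e^Fg(D)$ is
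bounded on $\QR$, uniformly in the weights $F\ge0$ with $F(0)=0$.
\end{lemma}

\begin{proof}
(i) follows from $(D'-z)^{-1}J-JR=-(D'-z)^{-1}KR$ and Lemma~\ref{le-res}.

(ii) The first term is estimated by \eqref{intertwine} with $D'=D^U$ and
$J=1$. For the second, note that conjugating $D$ by $e^{it\Hf}$ replaces
$G'$ with $e^{it\omega}G'$. Part (i), in which $D'$ need not have a real
coupling, then gives
$\|e^{it\Hf}f(D)e^{-it\Hf}-f(D)\|_{1\to0}\le C\ve^{-9}|t|$. So $f(D)$
preserves $\dom(\Hf)$ and the commutator bound holds. By interpolation,
$f(D)$ is bounded on $\HR_1$. The third bound now follows from the first and
from $\frac12D_-^{7/4}\le T\le C\la D^U\ra^{7/4}$, because $f$ is constant on
$[1,\infty)$.

(iii) An operator $Z$ acting on the $j$-th electron and on the field
commutes with $T_l$ for $l\ne j$. Hence
\begin{equation}\label{Z}
\|Z\|_{\QR\to\QR}\le C\|Z\|_{0,1}+C\|\la D^U\ra^{7/8}Z\|_{1\to0}.
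\end{equation}
Apply this under the integrals and use Lemma~\ref{le-res}.

(iv) follows from (ii), (iii), and
$e^Ff(D)e^{-F}-f(D)=-\int R^F(i\alpha\cdot\nabla F)R\,d\mu$.

(v) Let $\rho$ be large and $D':=D_A+U\id_{\{|x|>\rho\}}$. Then $g(D')=0$,
and $D'$ is covered by Lemma~\ref{le-res}, its potential being regarded as a
small $B$. Let $\chi$ be smooth, supported in $\{|x|>\rho\}$, and equal to
$1$ near infinity. By \eqref{intertwine},
$$
e^F\chi g(D)=-i\int e^F(D'-z)^{-1}e^{-F}\,(e^F\alpha\cdot\nabla\chi)\,R\,d\mu .
$$
Thus $\|e^Fg(D)\|_{0,1}\le C$, and the same holds with $tg(t)$ in place of
$g(t)$. Since
$$
D^Ue^Fg(D)=e^FDg(D)-\big(\alpha\cdot\vp(G')+i\alpha\cdot\nabla F\big)e^Fg(D),
$$
the claim follows from \eqref{Z}.
\end{proof}

\end{document}
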